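\documentclass[letterpaper,11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ST}{\,:\,}
\newcommand{\bd}{\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\arad}{arad}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{A Pigeonhole Proof of the Area-Sensitive Bound\\ for Polytope Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arya, da Fonseca, and Mount proved that a convex body $K$ in $\RE^d$ of minimum width at least $\eps$ can be approximated from outside, with Hausdorff error $\eps$, by a polytope with $O((\arad(K)/\eps)^{(d-1)/2})$ facets. Here $d$ is fixed, and $\arad(K)$ is the radius of a ball with the same surface area as $K$. Their proof combines Macbeath regions, Legendre duality, and a lower bound on the Mahler volume.

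We give a short proof that needs none of these. Boundary points are sorted into classes by rounding, in each coordinate, a weighted sum of position and normal, and one halfspace is kept for each class. The error bound comes from the inequality $4st \leq (s+t)^2$. Rescaling the normals in the same proof gives the stronger volume-sensitive bound of Arya and Mount. The argument also applies directly to Lipschitz convex functions.
\end{abstract}

%=======================================================================
\section{Introduction} \label{sec:intro}
%=======================================================================

How many facets does a polytope need in order to approximate a given convex body? Let $K$ be a convex body in $\RE^d$, where $d \geq 2$ is fixed, and let $\eps > 0$. A polytope $P$ is an \emph{outer $\eps$-approximation} to $K$ if it contains $K$ and each of its points is within distance $\eps$ of $K$. We are interested in \emph{uniform} bounds, which assume no smoothness and do not require $\eps$ to be small in terms of the curvature of $K$.

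The classical uniform bound is due to Dudley~\cite{Dud74}: for $\eps \leq \diam(K)$, one can make do with $O((\diam(K)/\eps)^{(d-1)/2})$ facets. Balls require this many (see~\cite{Bro08}), but thin bodies require fewer. Two measures of size that detect thinness are the \emph{area radius} and the \emph{volume radius},
\[
    \arad(K) ~=~ \left( \frac{\area(K)}{\area(B^d_2)} \right)^{\frac{1}{d-1}}
    \qquad\text{and}\qquad
    \vrad(K) ~=~ \left( \frac{\vol_d(K)}{\vol_d(B^d_2)} \right)^{\frac{1}{d}},
\]
where $B^d_2$ is the Euclidean unit ball. They satisfy $\vrad(K) \leq \arad(K) \leq \diam(K)/2$. Arya, da Fonseca, and Mount showed that the area radius can take the place of the diameter. The purpose of this paper is to give an elementary proof of their theorem.

\begin{thm}[Arya, da Fonseca, and Mount~\cite{AFM23}] \label{thm:main}
Let $\eps > 0$, and let $K \subset \RE^d$ be a convex body of minimum width at least $\eps$. Then $K$ has an outer $\eps$-approximating polytope with at most
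\[
    c_d \left( \frac{\arad(K)}{\eps} \right)^{\frac{d-1}{2}}
\]
facets, where $c_d$ depends only on $d$.
\end{thm}

The complete proof is in Section~\ref{sec:proof}. The geometric facts it takes for granted are the existence of supporting hyperplanes, the formula for the volume of a simplex, and the fact that orthogonal projection does not increase area. With a few more lines each, the same argument proves the later volume-sensitive bound and the functional theorem of~\cite{AFM23}.

\begin{thm}[Arya and Mount~\cite{ArM25}] \label{thm:volume}
Theorem~\ref{thm:main} remains true with $\vrad(K)$ in place of $\arad(K)$.
\end{thm}

\begin{thm}[Arya, da Fonseca, and Mount~\cite{AFM23}] \label{thm:func}
Let $D \subset \RE^{d-1}$ be a convex body of minimum width at least $\eps > 0$, and let $f : \RE^{d-1} \to \RE \cup \{+\infty\}$ be a convex function that is finite and $\lambda$-Lipschitz on $D$. Then there are at most
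\[
    c_d \left( \max(1,\lambda) \cdot \frac{\vrad(D)}{\eps} \right)^{\frac{d-1}{2}}
\]
affine functions whose maximum is at most $f$ on $\RE^{d-1}$ and at least $f - \eps$ on $D$. Here $\vrad(D)$ is taken in $\RE^{d-1}$, and $c_d$ depends only on $d$.
\end{thm}

%-----------------------------------------------------------------------
\subsection{Related Work} \label{sec:related}
%-----------------------------------------------------------------------

Theorem~\ref{thm:main} first appeared in the 2012 conference version of~\cite{AFM23}. The proof in the full version passes to $2d$ convex functions, regularizes them, and establishes a polarity between the dual caps of a function and the caps of its Legendre transform. The Mahler volume then shows that one cap in each such pair is large, and large caps are hit using Macbeath regions and $\epsilon$-nets. The proof of Theorem~\ref{thm:volume} in~\cite{ArM25} also rests on Macbeath regions and the Mahler volume, together with an analysis of a harmonic-mean body. These are the only earlier proofs of Theorem~\ref{thm:main} that we know of.

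Our argument descends instead from those of Dudley~\cite{Dud74} and Bronshteyn and Ivanov~\cite{BrI76}, who control position and normal at once by projecting a net from an enclosing sphere. (Har-Peled and Jones~\cite{HaJ19} give an exposition.) The closest earlier work is that of Bonnet~\cite{Bon18} and of Bal\'azs, Gy\"orgy, and Szepesv\'ari~\cite{BGS15}. Bonnet, building on Reisner, Sch\"utt, and Werner~\cite{RSW01}, takes a net on the boundary of $tK \oplus B^d_2$, whose points are sums of a scaled position and a unit normal. Optimizing over the scalar $t$ gives bounds for elongated bodies, which are weaker than Theorem~\ref{thm:main}. Bal\'azs et al.\ approximate a convex function $f$ by covering the set of points $x + t \nabla f(x)$, again for a scalar $t$. The idea of parametrizing a monotone relation by the sum of its two components goes back to Minty~\cite{Min62}.

What we add is to form this sum with a different weight along each axis of a bounding box. Two other ingredients are borrowed. The bounding box of Lemma~\ref{lem:box} is a classical construction (see, e.g.,~\cite{Mac51,BeH93} for versions of it), and the division of normals into $2d$ groups by their largest coordinate is also the first step of~\cite{AFM23}.

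%-----------------------------------------------------------------------
\subsection{Notation and Background} \label{sec:notation}
%-----------------------------------------------------------------------

Throughout, $m = d-1$. A \emph{convex body} is a compact convex set with nonempty interior. Its \emph{minimum width} is the least distance between two parallel hyperplanes that enclose it. We write $\vol_k$ for $k$-dimensional measure, $\area(K)$ for $\vol_m(\bd K)$, and $\oplus$ for Minkowski sum. The Euclidean inner product and norm are $\inner{\cdot}{\cdot}$ and $\|\cdot\|$, and $x_i$ is the $i$th coordinate of $x$.

An \emph{outer normal} of a convex body $L$ at $q \in \bd L$ is a vector $u \neq 0$, not necessarily of unit length, such that $\inner{z - q}{u} \leq 0$ for all $z \in L$. Every boundary point has one.

%-----------------------------------------------------------------------
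\subsection{Overview of Methods} \label{sec:overview}
%-----------------------------------------------------------------------

We must cut off every boundary point of $L = K \oplus \eps B^d_2$ with few halfspaces that contain $K$. Suppose that $p$ and $q$ are two such points, with outer normals $u$ and $v$ of length at least $1$. If $\inner{p-q}{u-v} < \eps$, then a halfspace with normal $u$ cuts off both. The task is therefore to sort the boundary points into few classes within which this inner product is small.

The inner product is a sum of one term per coordinate. Scale each normal so that its largest coordinate is $\pm 1$. Among normals that agree in this coordinate, one term vanishes and $d-1$ remain. If $L$ has extent about $a_i$ along the $i$th axis, then the $i$th term is $O(\eps)$ as soon as the numbers $p_i/a_i + u_i$ and $q_i/a_i + v_i$ agree to within $\sqrt{\eps/a_i}$. These numbers are bounded, so the $i$th coordinate calls for only $O(\sqrt{a_i/\eps})$ classes. Finally, for a suitable choice of axes, the product of any $d-1$ of the extents is $O(\area(K))$.

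Section~\ref{sec:proof} carries out this plan. Section~\ref{sec:additional} proves Theorems~\ref{thm:volume} and~\ref{thm:func}.

%=======================================================================
\section{Classes and Approximation} \label{sec:proof}
%=======================================================================

%-----------------------------------------------------------------------
\subsection{From Classes to Polytopes}
%-----------------------------------------------------------------------

We begin by showing that one halfspace per class is enough.

\begin{lem} \label{lem:outer}
Let $K \subset \RE^d$ be a convex body, and let $L = K \oplus \eps B^d_2$. For each $q \in \bd L$, let $u(q)$ be an outer normal of $L$ at $q$ with $\|u(q)\| \geq 1$. Suppose that $\bd L$ is partitioned into $N$ classes so that
\begin{equation} \label{eq:class}
    \inner{p-q}{u(p)-u(q)} ~<~ \eps \qquad \text{whenever $p$ and $q$ are in the same class.}
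\end{equation}
Then $K$ has an outer $\eps$-approximating polytope with at most $N$ facets.
\end{lem}

\begin{proof}
Choose a point $p$ from each nonempty class, and let $P$ be the intersection of the halfspaces
\[
    H_p ~=~ \{ z \in \RE^d \ST \inner{p-z}{u(p)} \geq \eps \}.
\]
If $x \in K$, then $x + \eps\, u(p)/\|u(p)\|$ lies in $L$, and so $\inner{p-x}{u(p)} \geq \eps \|u(p)\| \geq \eps$. Thus $K \subseteq P$.

If $q$ is in the class of $p$, then $\inner{p-q}{u(q)} \leq 0$ because $p \in L$, and so
\[
    \inner{p-q}{u(p)} ~\leq~ \inner{p-q}{u(p)-u(q)} ~<~ \eps.
\]
Thus $q \notin H_p$, which shows that $P$ is disjoint from $\bd L$. Since $P$ is convex and meets $L$, it follows that $P \subseteq L$. In particular $P$ is bounded, and it is the required polytope.
\end{proof}

%-----------------------------------------------------------------------
\subsection{Forming the Classes}
%-----------------------------------------------------------------------

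The classes come from the next lemma, which involves no convexity.

\begin{lem} \label{lem:grid}
Let $b_1, \ldots, b_m$ and $r_1, \ldots, r_m$ be positive numbers with $b_i r_i \geq \eps$ for all $i$. The pairs $(p,u) \in \RE^m \times \RE^m$ with $|p_i| \leq b_i$ and $|u_i| \leq r_i$ for all $i$ can be partitioned into at most
\[
    \prod_{i=1}^m 3 \sqrt{m b_i r_i / \eps}
\]
classes so that $\inner{p-q}{u-v} < \eps$ whenever $(p,u)$ and $(q,v)$ are in the same class.
\end{lem}

\begin{proof}
Let $n_i$ be the least integer greater than $2\sqrt{m b_i r_i/\eps}$. Since $b_i r_i \geq \eps$, we have $n_i \leq 3\sqrt{m b_i r_i/\eps}$. For each $i$, cut $[-2,2]$ into $n_i$ intervals of length $4/n_i$, and record which of them contains
\[
    \frac{p_i}{b_i} + \frac{u_i}{r_i}.
\]
Pairs with the same $m$ records form a class, so there are at most $n_1 \cdots n_m$ classes.

Let $(p,u)$ and $(q,v)$ be in the same class, fix $i$, and put $s = (p_i-q_i)/b_i$ and $t = (u_i-v_i)/r_i$. Then $|s+t| \leq 4/n_i$, and hence
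\[
    (p_i-q_i)(u_i-v_i)
        ~=~ b_i r_i \, s t
        ~\leq~ b_i r_i \, \frac{(s+t)^2}{4}
        ~\leq~ \frac{4 b_i r_i}{n_i^2}
        ~<~ \frac{\eps}{m}.
\]
Summing over $i$ completes the proof.
\end{proof}

%-----------------------------------------------------------------------
\subsection{A Bounding Box}
%-----------------------------------------------------------------------

It remains to choose the axes. We include the standard proof.

\begin{lem} \label{lem:box}
For every convex body $K \subset \RE^n$ there are Cartesian coordinates and numbers $a_1 \geq \cdots \geq a_n > 0$ such that
\begin{enumerate}
\item[$(i)$] $|x_i| \leq a_i$ for all $x \in K$ and all $i$, and
\item[$(ii)$] for $1 \leq k \leq n$, $K$ contains a $k$-dimensional simplex of $k$-volume $a_1 \cdots a_k / k!$.
\end{enumerate}
\end{lem}

\begin{proof}
Put the origin at any point of $K$, and let $F_0 = \{0\}$. For $i = 1, \ldots, n$, let $z^{(i)}$ be a point of $K$ farthest from $F_{i-1}$, let $a_i > 0$ be its distance from $F_{i-1}$, and let $F_i$ be the linear span of $z^{(1)}, \ldots, z^{(i)}$. The $a_i$ are nonincreasing because the subspaces $F_i$ grow. Choose orthonormal axes so that the first $i$ of them span $F_i$, for every $i$. Then $|x_i|$ is at most the distance from $x$ to $F_{i-1}$, which gives~(i). The simplex with vertices $0, z^{(1)}, \ldots, z^{(k)}$ has successive heights $a_1, \ldots, a_k$, which gives~(ii).
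\end{proof}

%-----------------------------------------------------------------------
\subsection{Putting the Pieces Together} \label{sec:wrap}
%-----------------------------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:box} to $K$, and put $b_i = 3a_i$. The width assumption gives $2a_i \geq \eps$. Hence $b_i \geq \eps$, and every point $q$ of $L = K \oplus \eps B^d_2$ satisfies $|q_i| \leq a_i + \eps \leq b_i$.

At each $q \in \bd L$ choose an outer normal $u(q)$, scaled so that $\max_i |u_i(q)| = 1$, and an index $j$ with $u_j(q) = \pm 1$. The index and the sign divide $\bd L$ into $2d$ groups. Within a group $u_j$ is constant, so the $j$th coordinate contributes nothing to $\inner{p-q}{u(p)-u(q)}$. Apply Lemma~\ref{lem:grid} to the other $m$ coordinates of the pairs $(q,u(q))$, with all $r_i = 1$. This splits the group into at most
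\[
    \prod_{i \neq j} 3\sqrt{m b_i/\eps}
        ~\leq~ \left( \frac{27m}{\eps} \right)^{m/2} \sqrt{a_1 \cdots a_m}
\]
classes that satisfy~\eqref{eq:class}, where we have used that $a_d$ is the smallest of the $a_i$.

By Lemma~\ref{lem:box}(ii), $K$ contains an $m$-dimensional simplex of $m$-volume $a_1 \cdots a_m / m!$. The orthogonal projection of $\bd K$ onto the hyperplane of this simplex covers the simplex, so $a_1 \cdots a_m \leq m! \area(K)$. Lemma~\ref{lem:outer} now gives an outer $\eps$-approximating polytope with at most
\[
    2d \left( \frac{27m}{\eps} \right)^{m/2} \sqrt{m! \area(K)}
        ~=~ c_d \left( \frac{\arad(K)}{\eps} \right)^{\frac{d-1}{2}}
\]
facets, where $c_d = 2d\,(27m)^{m/2} \sqrt{m! \area(B^d_2)}$.
\end{proof}

%=======================================================================
\section{Additional Results} \label{sec:additional}
%=======================================================================

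%-----------------------------------------------------------------------
\subsection{The Volume-Sensitive Bound}
%-----------------------------------------------------------------------

In the proof above, the groups whose normals point along the shortest axis are the most expensive. Weighting the coordinates of the normals makes all $2d$ groups equally expensive, and this turns area into volume.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Take $L$ and $b_i = 3a_i \geq \eps$ as in Section~\ref{sec:wrap}. At each $q \in \bd L$ choose an outer normal $u(q)$ and an index $j$ that maximizes $b_j^{1/d} |u_j(q)|$, and scale the normal so that $u_j(q) = \pm 1$. Then $\|u(q)\| \geq 1$. Again the index and the sign divide $\bd L$ into $2d$ groups, and within a group the $j$th coordinate contributes nothing to the inner product in~\eqref{eq:class}.

In a group with index $j$ we have $|u_i(q)| \leq r_i$, where $r_i = (b_j/b_i)^{1/d}$. These numbers satisfy $b_i r_i = b_i^{m/d} b_j^{1/d} \geq \eps$ and
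\[
    \prod_{i \neq j} b_i r_i
        ~=~ (b_1 \cdots b_d)^{m/d}
        ~\leq~ 3^m \big( d! \vol_d(K) \big)^{m/d},
\]
by Lemma~\ref{lem:box}(ii) with $k = d$. Apply Lemma~\ref{lem:grid} to the coordinates $i \neq j$ in each group, and then apply Lemma~\ref{lem:outer}. The resulting polytope has at most
\[
    2d \left( \frac{27m \, (d! \vol_d(K))^{1/d}}{\eps} \right)^{m/2}
\]
facets. Since $\vol_d(K)^{1/d}$ is a constant multiple of $\vrad(K)$, this is the stated bound.
\end{proof}

%-----------------------------------------------------------------------
\subsection{Convex Functions}
%-----------------------------------------------------------------------

For functions, subgradients play the role of normals, and no groups are needed.

\begin{proof}[Proof of Theorem~\ref{thm:func}]
Apply Lemma~\ref{lem:box} to $D \subset \RE^m$, so that $2a_i \geq \eps$ and $a_1 \cdots a_m \leq m! \vol_m(D)$. Since $f$ is convex and finite on $D$, it has a subgradient $u(p)$ at each $p \in \interior(D)$. That is, the affine function $\ell_p(z) = f(p) + \inner{z-p}{u(p)}$ is at most $f$ on all of $\RE^m$. Taking $z = p + \tau u(p)$ for small $\tau > 0$ and using the Lipschitz condition shows that $\|u(p)\| \leq \lambda$.

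Let $\Lambda = \max(1,\lambda)$. Lemma~\ref{lem:grid}, applied to the pairs $(p,u(p))$ with $b_i = 2a_i$ and $r_i = \Lambda$, partitions $\interior(D)$ into at most
\[
    \left( \frac{18 m \Lambda}{\eps} \right)^{m/2} \sqrt{m! \vol_m(D)}
\]
classes that satisfy~\eqref{eq:class}. This is a constant multiple of $(\Lambda \vrad(D)/\eps)^{m/2}$. Keep $\ell_p$ for one point $p$ of each nonempty class. If $q$ is in the class of $p$, then $\ell_q(p) \leq f(p)$ gives
\[
    f(q) - \ell_p(q) ~\leq~ \inner{q-p}{u(q)-u(p)} ~<~ \eps.
\]
So the maximum of the chosen functions is at least $f - \eps$ on $\interior(D)$, and by continuity on $D$.
\end{proof}

%=======================================================================
\section{Concluding Remarks} \label{sec:conc}
%=======================================================================

The area-sensitive and volume-sensitive bounds both follow from one rounding argument, and they differ only in how the normals are scaled. The constants are explicit, although we have not tried to optimize them.

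In the proof of Theorem~\ref{thm:main}, the width assumption served only to replace $a_i + \eps$ by $3a_i$. Taking $b_i = a_i + \eps$ instead shows that every convex body, however thin, has an outer $\eps$-approximating polytope with $O\big( \prod_{i=1}^{d-1} \sqrt{1 + a_i/\eps} \,\big)$ facets, where the $a_i$ are those of Lemma~\ref{lem:box}.

\begin{thebibliography}{99}

\bibitem{AFM23}
S.~Arya, G.~D. da~Fonseca, and D.~M. Mount.
\newblock Optimal area-sensitive bounds for polytope approximation.
\newblock arXiv:2306.15648, 2023. Preliminary version in {\em Proc.\ 28th Annu.\ Sympos.\ Comput.\ Geom.}, 2012.

\bibitem{ArM25}
S.~Arya and D.~M. Mount.
\newblock Optimal volume-sensitive bounds for polytope approximation.
\newblock {\em Discrete Comput.\ Geom.}, 74(4):839--871, 2025.

\bibitem{BGS15}
G.~Bal\'azs, A.~Gy\"orgy, and C.~Szepesv\'ari.
\newblock Near-optimal max-affine estimators for convex regression.
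\newblock In {\em Proc.\ 18th Internat.\ Conf.\ Artificial Intelligence and Statistics}, PMLR 38, pages 56--64, 2015.

\bibitem{BeH93}
U.~Betke and M.~Henk.
\newblock Approximating the volume of convex bodies.
\newblock {\em Discrete Comput.\ Geom.}, 10:15--21, 1993.

\bibitem{Bon18}
G.~Bonnet.
\newblock Polytopal approximation of elongated convex bodies.
\newblock {\em Adv.\ Geom.}, 18:105--114, 2018.

\bibitem{BrI76}
E.~M. Bronshteyn and L.~D. Ivanov.
\newblock The approximation of convex sets by polyhedra.
\newblock {\em Siberian Math.\ J.}, 16:852--853, 1976.

\bibitem{Bro08}
E.~M. Bronstein.
\newblock Approximation of convex sets by polytopes.
\newblock {\em J.\ Math.\ Sci.}, 153(6):727--762, 2008.

\bibitem{Dud74}
R.~M. Dudley.
\newblock Metric entropy of some classes of sets with differentiable boundaries.
\newblock {\em J.\ Approx.\ Theory}, 10(3):227--236, 1974.

\bibitem{HaJ19}
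S.~Har-Peled and M.~Jones.
\newblock A proof of Dudley's convex approximation.
\newblock arXiv:1912.01977, 2019.

\bibitem{Mac51}
A.~M. Macbeath.
\newblock A compactness theorem for affine equivalence-classes of convex regions.
\newblock {\em Canad.\ J.\ Math.}, 3:54--61, 1951.

\bibitem{Min62}
G.~J. Minty.
\newblock Monotone (nonlinear) operators in Hilbert space.
\newblock {\em Duke Math.\ J.}, 29:341--346, 1962.

\bibitem{RSW01}
S.~Reisner, C.~Sch\"utt, and E.~Werner.
\newblock Dropping a vertex or a facet from a convex polytope.
\newblock {\em Forum Math.}, 13:359--378, 2001.

\end{thebibliography}

\end{document}
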